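# Exact estimation of $g^{(2)}(0)$ for exponentially many photons from click patterns of a multiplexed detector

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known linear estimators of $g^{(2)}(0)$ for a detector with $M$ on-off channels are exact for states with at most $M$ photons. We show that geometrically graded channels make the exact range exponential in $M$. For a network of balanced beam splitters we give closed-form estimators that are exact up to $2^{(M-6)/4}$ photons. A more general construction reaches $2^{(1/2-\delta)M}$ photons, for any $\delta>0$ and any order of correlation. For every state, the mean squares of its estimators exceed those of an ideal photon counter by at most a constant factor. It also applies to an ordinary fiber-loop detector with round-trip ratio $q>(\sqrt5-1)/2$. There the range is of order $q^{-M/2}$, which we prove optimal up to a factor $O(M^2)$. We also obtain a nonclassicality criterion whose threshold equals one for any signal strength, imbalance and dark count probabilities.

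## I. Introduction

Sources of light are commonly classified by their normalized correlation functions

$$
g^{(k)}(0)=\frac{\langle(\hat n)_k\rangle}{\langle\hat n\rangle^k},\qquad (n)_k=n(n-1)\cdots(n-k+1). \tag{1}
$$

The most important case is $k=2$, since $g^{(2)}(0)<1$ is impossible for classical light.

The Hanbury Brown–Twiss (HBT) arrangement [1] with two on-off detectors yields $g^{(2)}(0)$ only in the weak-signal limit. Spreading the light over $M$ channels reduces saturation, and the raw click moments then approach the photon-number moments with error $O(1/M)$ [2]. Building on the pseudoinversion of click statistics [3–5], Fiurášek [6] recently analyzed linear estimators that give $g^{(2)}(0)$ exactly for all states with at most $M$ photons. They remain accurate somewhat beyond this point and then saturate.

Loop detectors [7,8] have geometrically decreasing channel transmittances and saturate much later. Tiedau *et al.* [9] used one to measure pulses of about $2.5\times10^5$ photons, by inverting the click probabilities of a coherent state. The same geometry underlies the Flajolet–Martin counting algorithm [10,11]. The estimators that we know for that algorithm are unbiased only approximately, or after randomizing the cell sizes, or they use the order in which the cells are hit. It is also known that an unbalanced detector has exponentially many distinguishable click patterns [6,8]. As we show below, however, directly inverting their probabilities can amplify noise doubly exponentially in $M$.

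Here we construct estimators that are exact for arbitrary states with exponentially many photons and that avoid this amplification. The detector is fixed and passive. Large weights are attached only to coincidences among weak channels, which are rare unless the light is bright. Polynomial extrapolation then removes the remaining bias.

Section II describes the model. Section III gives the closed-form estimators, and Section IV the nonclassicality criterion. Section V contains our main result, on general unbalanced detectors, together with a converse bound. Section VI concludes, and the Appendix proves an auxiliary inequality.

## II. Multiplexed detector

Each input photon is detected with overall probability $\eta$. A detected photon is found in channel $j$ with probability $T_j>0$, independently of the others, where $\sum_{j=1}^M T_j=1$. We assume that the $T_j$ are known. Except in Section IV, we neglect dark counts, as in Ref. [6].

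Let $\nu$ be the unobserved number of detected photons, and let $\mathbb E_\nu$ denote the average at fixed $\nu$. Let $c_j\in\{0,1\}$ indicate a click in channel $j$. For a set $A$ of channels put $T_A=\sum_{j\in A}T_j$ and $z_A=\prod_{j\in A}(1-c_j)$. Then

$$
\mathbb E_\nu z_A=(1-T_A)^\nu. \tag{2}
$$

Clicks in disjoint sets $A_1,\dots,A_s$ require distinct photons, so the union bound gives

$$
\Pr{}_\nu(\text{every }A_i\text{ contains a click})\le(\nu)_s\,T_{A_1}\cdots T_{A_s}. \tag{3}
$$

A linear estimator is a function $f$ of the click pattern, averaged over pulses. We say that an estimator of order $k\geq1$ has *range* $N$ and *noise factor* $C$ if

$$
\mathbb E_\nu f=(\nu)_k\quad(0\le\nu\le N),\qquad \mathbb E_\nu f^2\le C\,(\nu)_k^2\quad(\text{all }\nu). \tag{4}
$$

An ideal photon counter of the same efficiency records $(\nu)_k$ itself and has $C=1$.

For $n$ input photons, $\nu\le n$ is binomial and $(\nu)_k$ has mean $\eta^k(n)_k$. Estimators $f_1$ and $f_k$ of range $N$ therefore give

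$$
g^{(k)}(0)=\frac{\langle f_k\rangle}{\langle f_1\rangle^k} \tag{5}
$$

for every nonvacuum state with at most $N$ photons, and $\eta$ need not be known. For a general photon-number distribution $p_n$, Eq. (4) implies

$$
\left|\eta^{-k}\langle f_k\rangle-\langle(\hat n)_k\rangle\right|\le(1+\sqrt C)\sum_{n>N}(n)_k\,p_n . \tag{6}
$$

Some assumption on the tail of $p_n$ is unavoidable [5].

Every estimator can be expanded as $f=\sum_Aa_Az_A$. The functions $(1-t)^\nu$ with $\nu\le N$ span the polynomials of degree at most $N$. Range $N$ is thus equivalent to

$$
\sum_Aa_A\,G(T_A)=(-1)^kG^{(k)}(0)\quad\text{for all polynomials }G\text{ with }\deg G\le N. \tag{7}
$$

Suppose that $T_A$ takes $J\ge k$ distinct values. The monic polynomial with these $J$ roots has $G^{(k)}(0)\ne0$, because one root is zero and the others are positive. Hence $N<J$. A balanced detector therefore has $N\le M$, whatever its efficiency, and every detector has $N\le2^M-1$.

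The last bound is attained by $T_j=2^{j-1}/N$ with $N=2^M-1$, but not in a useful way. For $k=1$, the unique solution of Eq. (7) is the forward-difference formula. Its coefficients are $a_\emptyset=NH_N$, with $H_N$ the harmonic number, and $a_A=(-1)^i\frac Ni\binom Ni$ for $T_A=i/N$. If only the weakest channel clicks, $f$ is the sum of the terms with even $i$, which is at least $2^{N-1}$. A single photon produces this pattern with probability $1/N$, so $C\ge4^{N-1}/N$.

Attenuating a balanced detector also has a cost. The first-moment estimator of Ref. [6] never exceeds $MH_M$, so reaching $N$ photons requires an attenuator with transmittance $\eta_D\le MH_M/N$. For a two-photon input, the rescaled estimator of $(n)_2$ has mean 2 and vanishes unless both photons pass. Its mean square is then at least $4/\eta_D^2$. Counting the attenuator as part of the detector, we get

$$
C\ge\left(\frac{N}{MH_M}\right)^2, \tag{8}
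$$

and the estimator is still not exact above $M$ photons.

## III. Estimation of $g^{(2)}(0)$

We replace each detector of the HBT setup by a cascade of $L\ge1$ balanced beam splitters, so that $M=2L+2$. *This detector has explicit estimators of orders 1 and 2 with range and noise factors*

$$
N=\left\lceil2^{(M-6)/4}\right\rceil,\qquad C_1=\cosh^2\!\left(\tfrac\pi2\right)\left(1+\tfrac34L\right),\qquad C_2=2C_1^2. \tag{9}
$$

Consider first a single cascade containing $\nu$ photons. Its channels have $T_j=2^{-j}$ for $j\le L$ and $T_{L+1}=2^{-L}$. Define

$$
Q(t)=\frac{1-(1-t)^\nu}{t}. \tag{10}
$$

This is a polynomial of degree less than $\nu$, with $Q(0)=\nu$. A set of total transmittance $t$ contains a click with probability $tQ(t)$.

Let $b_\ell$ indicate a click in at least one channel $j>\ell$. These channels have total transmittance $2^{-\ell}$. For $0\le\ell\le L$ we set

$$
X_\ell=b_0+\sum_{j=1}^{\ell}2^{j-1}c_jb_j. \tag{11}
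$$

This can be read as Knuth's single-path estimate of the size of a tree [12]. Since $c_jb_j=c_j+b_j-b_{j-1}$, the $j$th term has mean $Q(2^{-j})-Q(2^{1-j})$. The sum telescopes:

$$
\mathbb E_\nu X_\ell=Q(2^{-\ell}). \tag{12}
$$

Because $X_j\le2^j$, we have $X_j^2-X_{j-1}^2\le\frac34\,4^jc_jb_j$. Equation (3) gives $\mathbb E_\nu c_jb_j\le(\nu)_24^{-j}$, and so

$$
\mathbb E_\nu X_L^2\le\nu+\tfrac34L\,(\nu)_2. \tag{13}
$$

To extrapolate to $t=0$ we need $Q$ at more points. Let $t=T_A$ for a nonempty $A\subseteq\{1,\dots,L\}$, and let $m_A$ be the number of clicks in $A$. Put

$$
Y_t=\sum_{j\in A}\frac{2^{-j}}{t}X_j-\frac{\max(m_A-1,0)}{t}. \tag{14}
$$

The mean of $\max(m_A-1,0)$ is $\sum_{j\in A}2^{-j}Q(2^{-j})-tQ(t)$. Hence $\mathbb E_\nu Y_t=Q(t)$.

Equation (14) is a difference of two nonnegative terms. The first is at most $X_L$. The square of the second is at most $m_A(m_A-1)/t^2$, whose mean is at most $(\nu)_2$ by Eq. (3). Therefore

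$$
\mathbb E_\nu Y_t^2\le\nu+\left(1+\tfrac34L\right)(\nu)_2\le\left(1+\tfrac34L\right)\nu^2. \tag{15}
$$

Extrapolation is well conditioned when the nodes cluster quadratically, a fact also used in quantum error mitigation [13]. For $0\le i<N$ we take

$$
t_i=\frac{1+4i^2}{2^L},\qquad w_i=\prod_{\substack{0\le j<N\\ j\ne i}}\frac{j^2+1/4}{j^2-i^2},\qquad F=\sum_{i=0}^{N-1}w_iY_{t_i}. \tag{16}
$$

Since $N-1<2^{L/2-1}$, the odd integer $1+4i^2$ is less than $2^L$. The binary digits of $t_i$ thus specify a valid set $A$. The $w_i$ are the Lagrange weights for evaluation at zero, so

$$
\mathbb E_\nu F=Q(0)=\nu\qquad(\nu\le N). \tag{17}
$$

To bound the weights, extend the product in Eq. (16) to all $j\ge0$, $j\neq i$. This only adds factors larger than one. Put $y=1/2$. Euler's sine product gives

$$
\prod_{j\ge1}\left(1+\frac{y^2}{j^2}\right)=\frac{\sinh\pi y}{\pi y}=:S,\qquad\prod_{j\ge1,\,j\ne i}\left|1-\frac{i^2}{j^2}\right|=\frac12\quad(i\ge1).
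$$

Thus $|w_0|\le S$ and $|w_i|\le2Sy^2/(i^2+y^2)$ for $i\ge1$. The partial-fraction series of $\coth$ yields

$$
\sum_i|w_i|\le S\,\pi y\coth\pi y=\cosh\frac\pi2<2.51. \tag{18}
$$

Minkowski's inequality and Eq. (15) now give $\mathbb E_\nu F^2\le C_1\nu^2$ for all $\nu$.

Finally, label the two cascades by $\pm$ and define

$$
f_1=F_++F_-,\qquad f_2=4F_+F_-. \tag{19}
$$

The cascades are independent once their photon numbers $\nu_\pm$ are fixed. With $\nu=\nu_++\nu_-$, we have $\mathbb E_\nu[\nu_+\nu_-]=(\nu)_2/4$, so both estimators have range $N$. Minkowski's inequality gives $\mathbb E_\nu f_1^2\le C_1\nu^2$. Using $\nu_+\nu_-\le(\nu)_2/2$, we also get

$$
\mathbb E_\nu f_2^2\le16C_1^2\,\mathbb E_\nu[\nu_+^2\nu_-^2]\le2C_1^2(\nu)_2^2 .
$$

This proves Eq. (9).

The range exceeds $M$ from $M=26$ on. It is 363 photons for $M=40$ and more than $10^7$ photons for $M=100$. In the latter case $C_2<1.2\times10^5$, whereas the bound (8) for an attenuated balanced detector exceeds $5\times10^8$.

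## IV. Nonclassicality witness

Classical light has no photon-number cutoff, so a witness should not assume one. We therefore omit the extrapolation and define

$$
g_X=\frac{\langle X_+X_-\rangle}{\langle X_+\rangle\langle X_-\rangle}, \tag{20}
$$

where $X_\pm$ is the quantity $X_L$ of each cascade. *The inequality $g_X<1$ certifies nonclassicality for any actual channel transmittances and any independent dark counts.*

To prove this, note that a coherent state of intensity $\lambda$ produces independent clicks, each with a probability that is nondecreasing in $\lambda$. By Eq. (11), $X_L$ is nondecreasing in every $c_j$. The coherent-state means $x_\pm(\lambda)$ of $X_\pm$ are therefore nondecreasing. For a mixture of coherent states with intensity distribution $P$,

$$
\langle X_+X_-\rangle-\langle X_+\rangle\langle X_-\rangle=\frac12\iint[x_+(\lambda)-x_+(\lambda')][x_-(\lambda)-x_-(\lambda')]\,dP(\lambda)\,dP(\lambda')\ge0 .
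$$

This is the reasoning behind the usual anticorrelation test [14]. The gain is that $g_X$ stays close to $g^{(2)}(0)$ for bright light. For the nominal detector, the Bonferroni inequalities give $0\le\nu-Q(2^{-L})\le2^{-L-1}(\nu)_2$. Writing $\bar n=\langle\hat n\rangle$ and $\epsilon=\eta\,2^{-M/2}$, and averaging over $\nu_\pm$, we obtain

$$
0\le\bar n-\frac2\eta\langle X_\pm\rangle\le\frac\epsilon2\langle(\hat n)_2\rangle,\qquad0\le\langle(\hat n)_2\rangle-\frac4{\eta^2}\langle X_+X_-\rangle\le\epsilon\langle(\hat n)_3\rangle .
$$

Whenever $\epsilon\bar n\,g^{(2)}(0)<2$, it follows that

$$
g^{(2)}(0)-\epsilon\bar n\,g^{(3)}(0)\le g_X\le\frac{g^{(2)}(0)}{\left[1-\epsilon\bar n\,g^{(2)}(0)/2\right]^2}. \tag{21}
$$

In particular, every state with $(1+\epsilon\bar n)\,g^{(2)}(0)<1$ has $g_X<1$.

The criterion of Ref. [6] was proved for balanced detectors, and its threshold depends on the signal strength. Other criteria for unequal channels exist [15,16], but they are not estimates of $g^{(2)}(0)$.

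## V. Unbalanced detector

The construction of Section III needs exact binary splitting, and its noise factor grows with $M$. We now remove both limitations and nearly double the exponent.

### A. Graded detectors

Let $0<\rho<1$ and $h>0$. We call a detector *$(\rho,h)$-graded* if its channels can be divided into two groups, the ruler and the probes, such that:

1. For every $x\in[0,1/2]$, some set $B$ of ruler channels satisfies $0\le x-T_B\le h$.
2. For every $u\in[h,1/8]$, some probe has transmittance in $[\rho u,u]$.

These conditions involve only inequalities, so no transmittances have to be matched.

**Main result.** *For every $k\ge1$ and $\rho$ there are constants $\gamma>0$ and $C$, depending only on $k$ and $\rho$, such that every $(\rho,h)$-graded detector has an estimator of order $k$ with noise factor $C$ and range*

$$
N=\left\lfloor\gamma/\sqrt h\right\rfloor. \tag{22}
$$

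The proof writes the moment as a sum of contributions from different scales, as in multilevel Monte Carlo methods [17]. We may assume $N\ge1$. Put $s=2k+1$ and $u=\sqrt h/N$. Then

$$
h/u=uN^2=N\sqrt h\le\gamma. \tag{23}
$$

*Choice of probes.* For small $\gamma$ we have $h\le 1/8$ and $u\ge2h$. Select a probe with transmittance $v_1\in[\rho/8,1/8]$. As long as $v_i>u$, select another with $v_{i+1}\in[\rho v_i/2,v_i/2]$. Let $v_m$ be the last one. Since $u\le\gamma$, a small enough $\gamma$ ensures $m\ge s$, and then $\rho u/2\le v_m\le u$.

Write $\Delta_vG(x)=G(x+v)-G(x)$, $m'=m-s+1$ and $v_0=v_1$. Define

$$
D_0=\Delta_{v_1}\cdots\Delta_{v_k},\qquad D_i=\Delta_{v_i}\cdots\Delta_{v_{i+s-1}}\quad(1\le i\le m'). \tag{24}
$$

Let $\chi_i$ indicate that all probes appearing in $D_i$ click. For a ruler set $B$, Eq. (2) gives

$$
\mathbb E_\nu[\chi_iz_B]=\pm D_iG_\nu(T_B),\qquad G_\nu(t)=(1-t)^\nu, \tag{25}
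$$

with a sign that depends only on $i$.

*The measured differences control the derivative.* Let $\|G\|$ be the maximum of $|G|$ on $[0,1/2]$. In $\|D_iG\|$, the maximum is over those $x$ for which all arguments of $G$ lie in this interval. We show in the Appendix that every polynomial $G$ satisfies

$$
\|G^{(k)}\|\le K\left(\sum_{i=0}^{m'}v_i^{-k}\|D_iG\|+v_m\|G^{(k+1)}\|\right), \tag{26}
$$

where $K$ depends only on $k$ and $\rho$.

Now let $\deg G\le N$. Markov's inequality [18] states that $\|P'\|\le4N^2\|P\|$ on this interval for polynomials $P$ of degree at most $N$. Hence

$$
v_m\|G^{(k+1)}\|\le4\gamma\|G^{(k)}\|. \tag{27}
$$

Next let $\mu_i=\max_B|D_iG(T_B)|$, with the maximum over ruler sets. In $D_iG'$, write $k-1$ of the differences as integrals of a derivative and bound each remaining difference by a factor 2. This gives $\|D_iG'\|\le2^sv_i^{k-1}\|G^{(k)}\|$. Property 1 then yields

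$$
\|D_iG\|\le\mu_i+2^sh\,v_i^{k-1}\|G^{(k)}\|. \tag{28}
$$

Moreover, $h\sum_{i=0}^{m'}v_i^{-1}\le3h/v_m\le6\gamma/\rho$. We choose $\gamma$ so small that $K\gamma(4+6\cdot2^s/\rho)\le1/2$. Inserting Eqs. (27) and (28) into Eq. (26), we obtain

$$
|G^{(k)}(0)|\le\|G^{(k)}\|\le2K\sum_{i=0}^{m'}\max_B\left|v_i^{-k}D_iG(T_B)\right|. \tag{29}
$$

*Construction of the estimator.* By Eq. (29), $(-1)^kG^{(k)}(0)$ is a well-defined linear functional of the array $y_{iB}=\pm v_i^{-k}D_iG(T_B)$, with the signs of Eq. (25). Its norm with respect to $\sum_i\max_B|y_{iB}|$ is at most $2K$. The Hahn–Banach theorem extends it to all arrays with the same bound. It therefore equals $\sum_{i,B}w_{iB}y_{iB}$, where $\sum_B|w_{iB}|\le2K$ for every $i$. Such weights can be found by a finite linear program. We set

$$
f=\sum_{i=0}^{m'}v_i^{-k}\chi_i\sum_Bw_{iB}z_B. \tag{30}
$$

Taking $G=G_\nu$ and using Eq. (25), we get $\mathbb E_\nu f=(\nu)_k$ for all $\nu\le N$.

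*Noise.* Each $\chi_i$ requires at least $k$ clicks, so $f=0$ when $\nu<k$. Let $\nu\ge k$. We have $|f|\le2K\sum_iv_i^{-k}\chi_i$, and Eq. (3) gives $\mathbb E_\nu\chi_i\le\min\{1,(\nu v_i)^{2k+1}\}$ for $i\ge1$. By Minkowski's inequality,

$$
\sqrt{\mathbb E_\nu f^2}\le2K\left[\left(\frac8\rho\right)^k+\nu^k\sum_{i\ge1}\min\left\{(\nu v_i)^{-k},(\nu v_i)^{1/2}\right\}\right]. \tag{31}
$$

Since $v_{i+1}\le v_i/2$, the sum is dominated by two geometric series and is less than 6. Finally, $\nu^k\le k^k(\nu)_k/k!$, which completes the proof.

### B. Examples

Send half of the light into one cascade of Section III. It is a ruler with $h=2^{-L-1}$. Fix an integer $r\ge1$, and divide the other half among probes with transmittances proportional to $2^{-ri}$, $i=0,\dots,\lceil L/r\rceil$. The largest probe has transmittance at least $1/4$ and the smallest at most $h$, so property 2 holds with $\rho=2^{-r}$. This detector has $L+\lceil L/r\rceil+2$ channels, and its range is of order $2^{L/2}$.

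Taking $r$ large gives the following. *For every $k$, every $\delta>0$ and all sufficiently large $M$, a detector with at most $M$ channels yields $g^{(k)}(0)$ exactly for all states with at most*

$$
N=2^{(1/2-\delta)M} \tag{32}
$$

*photons, with noise factors independent of $M$.*

As a second example, consider a loop detector with $M$ time bins and $T_j=T_1q^{j-1}$, where $(\sqrt5-1)/2<q<1$. Then $q^2/(1-q)>1$, so there is an integer $r$ with

$$
\frac q{1-q}-\frac q{1-q^r}\ge1,\qquad\frac{q^{r-1}}{1-q^r}\le\frac12. \tag{33}
$$

For $M\ge r$, take bins $r,2r,\dots$ as probes and the others as the ruler. Put $h=q^{M-r}/(1-q)$, which exceeds the sum of the missing terms $T_1q^{j-1}$, $j>M$.

By the first inequality in Eq. (33), each ruler transmittance is at most $h$ plus the sum of the later ones. By the second, the ruler carries at least half of the light. Given $x\le1/2$, go through the ruler in order and subtract each transmittance that fits. The remainder never exceeds $h$ plus the total of the unvisited ruler channels, which proves property 1.

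Consecutive probes have ratio $q^r$. The smallest is at most $h$ and the largest is at least $(1-q)q^{r-1}$. Property 2 thus holds with $\rho=(1-q)q^r$. *The loop therefore has range of order $q^{-M/2}$, with noise factors independent of $M$.*

### C. Optimality

The square root in Eq. (22) cannot be avoided. Consider any detector with $M\ge\max(2,k)$ channels, and let $T=\min_jT_j$. *Every estimator of order $k$ with range $N$ and noise factor $C$ satisfies*

$$
N\le k+\frac{\ln(2\sqrt C\,M^k)+M\ln(3/\sqrt T)}{2\sqrt T}. \tag{34}
$$

To see this, assume $N\ge k$. For $\nu=M$, each nonempty pattern has probability at least $T^M$, and $f$ vanishes on the empty pattern. Thus $|f|\le\sqrt C\,M^kT^{-M/2}$. The indicator of a pattern with $j$ clicks expands into $2^j$ terms $\pm z_A$, so $\sum_A|a_A|\le3^M\max|f|$.

Apply Eq. (7) to

$$
G(t)=t^k\,\mathsf T_{N-k}\!\left(\frac{1+T-2t}{1-T}\right),
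$$

where $\mathsf T_d$ is the Chebyshev polynomial of degree $d$. Every $T_A$ is zero or lies in $[T,1]$, so $|G(T_A)|\le1$. Hence

$$
\sum_A|a_A|\ge|G^{(k)}(0)|\ge\frac12\left(\frac{1+\sqrt T}{1-\sqrt T}\right)^{N-k}\ge\frac12e^{2(N-k)\sqrt T},
$$

and Eq. (34) follows.

For a loop with bounded noise factor, Eq. (34) gives $N=O(M^2q^{-M/2})$. Our range is therefore optimal up to a factor $O(M^2)$. For detectors with $T\ge2^{-M}$, which include the first example when $L\ge r^2$, it gives $N=O(M^22^{M/2})$. The exponent $1/2$ in Eq. (32) is optimal in this class.

## VI. Conclusions

We have shown that $\Theta(\log N)$ on-off channels are necessary and sufficient to estimate factorial moments without bias, and with a bounded noise factor, for all states with at most $N$ photons. A balanced detector needs $N$ channels for the same exactness. The minimal number of channels lies between $\log_2N$ and $(2+\delta)\log_2N$ for every $\delta>0$ and large $N$, where the noise factor may depend on $\delta$. The best constant for unrestricted transmittances remains open.

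Exactness refers to mean values. The detector does not resolve the photon number of a single pulse, and the ratio (5) of sample averages has the usual finite-sample error. The exact estimators can be negative on individual pulses. They require calibrated relative transmittances, and we have not analyzed their sensitivity to dark counts or afterpulsing. The constants of Section V are not optimized. For 10 or 20 channels, or for light of known and stable brightness, the balanced scheme of Ref. [6] may well remain preferable. Graded detectors are most useful when one fixed device must cover photon numbers spread over many orders of magnitude.

## Appendix

We prove Eq. (26). It is a variant of Marchaud's inequality [18] in which only prescribed steps are available, and the proof uses Steklov averages. Below, $K$ denotes constants that depend only on $k$ and $\rho$ and may change from line to line. All norms are invariant under the reflection $G(x)\to G(1/2-x)$, so it suffices to bound $G^{(k)}(x)$ for $x\in[0,1/4]$.

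Let $U_1,\dots,U_m$ be independent random variables, with $U_j$ uniform on $[0,v_j]$. Put $W_i=\sum_{j\ge i}U_j$, so that $W_i\le2v_i\le1/4$. For $1\le i\le m'$ define

$$
G_i(y)=\mathbb E\,G(y+W_i),\qquad0\le y\le\frac12-\sum_{j\ge i}v_j. \tag{A1}
$$

For any smooth $F$ we have $\frac d{dy}\mathbb EF(y+U_j)=\Delta_{v_j}F(y)/v_j$. Each average can thus convert one derivative into a difference. Any $s$ consecutive $v_j$ are comparable within a factor $K$, and therefore

$$
|G_i^{(s)}|\le Kv_i^{-s}\|D_iG\|, \tag{A2}
$$

$$
|G_1^{(k+j)}|\le Kv_1^{-k-j}\|D_0G\|\qquad(0\le j\le k), \tag{A3}
$$

$$
|G_{m'}^{(k+j)}|\le Kv_m^{1-j}\|G^{(k+1)}\|\qquad(1\le j\le k). \tag{A4}
$$

Here we converted $s$, $k+j$ and $j-1$ derivatives, respectively.

We next undo the averaging up to order $k$. Let $\Pi_i(z)=\sum_{j=0}^k\pi_{ij}z^j$ be the Taylor polynomial of $1/\mathbb Ee^{zW_i}$. Then $\pi_{i0}=1$. Each $\pi_{ij}$ is a fixed combination of products of moments of $W_i$ with total order $j$, so $|\pi_{ij}|\le Kv_i^j$. Define

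$$
J_i=\sum_{j=0}^k\pi_{ij}\,G_i^{(k+j)}(x). \tag{A5}
$$

Equation (A3) gives

$$
|J_1|\le Kv_1^{-k}\|D_0G\|. \tag{A6}
$$

Equation (A4), together with $|G_{m'}^{(k)}(x)-G^{(k)}(x)|\le2v_{m'}\|G^{(k+1)}\|$, gives

$$
|J_{m'}-G^{(k)}(x)|\le Kv_m\|G^{(k+1)}\|. \tag{A7}
$$

For $i<m'$ we have $G_i(x)=\mathbb E\,G_{i+1}(x+U_i)$. Since $s=2k+1$, Taylor's theorem yields

$$
G_i^{(k+j)}(x)=\sum_{l=0}^{k-j}\frac{\mathbb EU_i^l}{l!}\,G_{i+1}^{(k+j+l)}(x)+R_{ij},\qquad|R_{ij}|\le v_i^{k+1-j}\max|G_{i+1}^{(s)}|. \tag{A8}
$$

By independence, $\Pi_i(z)\,\mathbb Ee^{zU_i}=\Pi_{i+1}(z)+O(z^{k+1})$. When Eq. (A8) is inserted into Eq. (A5), the main terms therefore add up to exactly $J_{i+1}$. Bounding the remainders with Eq. (A2), we obtain

$$
|J_i-J_{i+1}|\le Kv_{i+1}^{-k}\|D_{i+1}G\|. \tag{A9}
$$

Adding Eqs. (A6), (A7) and (A9) for $1\le i<m'$ proves Eq. (26).
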